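\documentclass[pra,onecolumn,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hr}{\hat\rho}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact phase diagram and dynamics of an impurity\\
in a weakly coupled one-dimensional quantum droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the binding energy, ground state and dynamics of a mobile impurity in a self-bound one-dimensional Bose--Bose droplet, starting from the many-body Hamiltonian with contact interactions. In the weak-coupling droplet limit we prove that all three are governed by a one-body Hamiltonian. For equal couplings to the two host species, its potential is the mean-field one used in extended Gross--Pitaevskii studies. For unequal couplings it contains a fluctuation-induced attraction of the same order. We then obtain the phase diagram in closed form for any impurity mass. In a large droplet the impurity is dissolved, bound to the surface, or expelled. An impurity with unequal couplings that is expelled from large droplets is bound precisely to those below a critical size. After release from its own trap, the impurity leaves a finite bound fraction in every bound phase, including those with net mean-field repulsion.
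\end{abstract}

\maketitle

\section{Introduction}

Quantum droplets are dilute liquids that owe their existence to quantum fluctuations~\cite{Petrov,Cabrera,Semeghini}. In a one-dimensional (1D) Bose mixture, an attractive Lee--Huang--Yang (LHY) energy balances a weak mean-field repulsion. The resulting extended Gross--Pitaevskii equation (eGPE) has explicit solutions that range from bell-shaped to flat-top profiles~\cite{PA,AM}.

Impurities in droplets have been studied mostly with effective equations. Abdullaev and Galimzyanov approximated the levels of an impurity in the mean-field potential of a 1D droplet~\cite{AG}. Bighin \emph{et al.} added a fluctuation term in three dimensions and found surface states numerically~\cite{Bighin}. Sinha \emph{et al.} obtained the 1D fluctuation term from second-order perturbation theory and the local density approximation, and showed numerically that it can trap an impurity by itself~\cite{Sinha}. A minority component with several atoms was treated within LHY theory in Ref.~\cite{Englezos}.

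Diplaris \emph{et al.}~\cite{Diplaris} recently simulated the many-body problem for one impurity and $20+20$ trapped host atoms. They found localization for attractive couplings and phase separation for repulsive ones, together with a selection of mixed configurations. An eGPE with mean-field impurity coupling reproduced these results qualitatively. The authors asked whether such configurations are self-bound, and left a systematic phase diagram to future work. Rigorous polaron Hamiltonians have been derived for one-component gases~\cite{MS,LT,LPS}, but to our knowledge not for a self-bound host.

Here we settle these questions for a free droplet at weak coupling. First, we prove that the many-body impurity problem converges to a one-body problem. The limiting potential is the one proposed in Ref.~\cite{Sinha}, and our contribution is to show that it is exact. This requires resolving an energy of order one within a total energy of order $N$, where $N$ is the number of host atoms. Second, we find the phase diagram of the one-body problem. It contains a surface phase with closed-form boundaries and an expulsion transition driven by the droplet size. All results are analytical.

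Section~\ref{sec:model} defines the system and the limit, and Section~\ref{sec:approach} states the many-body reduction. The ground-state phases are derived in Section~\ref{sec:phases} and the release dynamics in Section~\ref{sec:dynamics}. Section~\ref{sec:summary} summarizes the results and their limitations. Appendices~\ref{app:host}, \ref{app:spin} and \ref{app:dressing} contain the proof of the reduction. They treat the host energy, its spin fluctuations and the impurity dressing, respectively.

\section{Impurity Coupled to a Self-Bound Mixture}\label{sec:model}

The host consists of two bosonic species $A$ and $B$, each with $N/2$ atoms of unit mass, and $\hbar=1$. Its couplings are $g_{AA}=g_{BB}=g$ and $-g<g_{AB}<0$. The impurity has position $y$, mass $M$ and couplings $g_{AC}$ and $g_{BC}$. There is no external potential. Define
\begin{equation}
G=\frac{g-g_{AB}}2,\qquad \frac dN=\frac{g+g_{AB}}2,\qquad
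q=\frac{g_{AC}-g_{BC}}{g-g_{AB}},\qquad r=\frac{g_{AC}+g_{BC}}{g+g_{AB}} .
\end{equation}
With $s_i=+1$ for $A$ atoms, $s_i=-1$ for $B$ atoms and $T=-\frac12\sum_i\partial_i^2$, the Hamiltonians without and with the impurity are
\begin{subequations}
\begin{align}
H_0&=T+\sum_{i<i'}\Big(Gs_is_{i'}+\frac dN\Big)\delta(x_i-x_{i'}),\\
H&=H_0-\frac{\partial_y^2}{2M}+\sum_i\Big(qGs_i+\frac{rd}{N}\Big)\delta(x_i-y).
\end{align}
\end{subequations}
We denote the bottoms of their spectra by $E_0$ and $E$, and write $K=H_0-E_0\ge0$.

We choose the unit of length so that
\begin{equation}
G=1/\lambda,\qquad \lambda=N^{1/3},
\end{equation}
and let $N\to\infty$ at fixed $d>0$, $M>0$ and $q,r\in\mathbb R$. In any units, $d^{3/2}=N[(g+g_{AB})/(g-g_{AB})]^{3/2}$. This is therefore the usual droplet regime $g+g_{AB}\ll g$~\cite{PA}, taken at fixed droplet shape. The impurity couplings are of the same order as those within the host. In particular, a tagged $A$ atom has $q=r=M=1$.

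Since the droplet can sit anywhere, we measure positions from a center $Z$. It is the mean position of the host atoms that remain after the $\lfloor N/4\rfloor$ leftmost and the $\lfloor N/4\rfloor$ rightmost are discarded. This center is insensitive to a few evaporated atoms. It is a Lipschitz function with $|\nabla Z|^2\le2/N$, where $\nabla$ acts on the host coordinates.

\section{Many-Body Approach}\label{sec:approach}

\subsection{The droplet host}

The eGPE energy per atom is~\cite{PA}
\begin{equation}
\cF[f]=\int\Big(\frac12f'^2+\frac d2f^4-\frac2{3\pi}f^3\Big)dx,\qquad f\ge0 .
\end{equation}
Up to translations, its minimizer at $\|f\|_2=1$ is $\phi(y)=\frac{2}{3\pi d}\,w(y/\xi)$, where $\xi=\frac{3\pi}2\sqrt d$ and~\cite{PA,AM}
\begin{equation}\label{profile}
w(x)=\frac{\kappa^2}{1+\cosh(\kappa x)/\cosh R},\qquad \kappa=\tanh R,\qquad R-\tanh R=\frac{3\pi}4d^{3/2}.
\end{equation}
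It obeys $w'^2=w^2(\kappa^2-2w+w^2)$. At fixed couplings, $R$ grows with the atom number. For $R\gg1$ it is the half-width of the flat top in units of $\xi$. We write $\rho=\phi^2$.

Appendix~\ref{app:host} shows that $E_0/N\to\cF[\phi]$ and that low-energy states have the density profile $N\rho(x-Z)$. The spin density $\sum_is_i\delta(x-x_i)$ fluctuates on much shorter scales. Appendix~\ref{app:spin} shows that a spin wave of wave number $\lambda k$ has the Bogoliubov frequency $\lambda^2\omega$, with
\begin{equation}
\omega(k,\rho)=|k|\sqrt{k^2/4+\rho},\qquad S(k,\rho)=\frac{k^2}{2\omega(k,\rho)} .
\end{equation}
Here $S$ is the associated static structure factor.

\subsection{Effective Hamiltonian for the impurity}

Virtual spin waves lower the impurity energy by
\begin{equation}\label{V}
V(\rho)=q^2\rho\int\frac{dk}{2\pi}\frac{S}{\omega+k^2/2M}=\frac{q^2\Lambda(M)}\pi\sqrt\rho,
\qquad \Lambda(M)=\int_0^\infty\frac{d\vartheta}{\cosh\vartheta+M^{-1}\sinh\vartheta},
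\end{equation}
where we substituted $k=2\sqrt\rho\sinh\vartheta$. Note that $\Lambda(1)=1$. Equation~\eqref{V} is the spin part of the perturbative result of Ref.~\cite{Sinha}. Let
\begin{equation}\label{h}
h=-\frac{\partial_y^2}{2M}+rd\,\rho(y)-V(\rho(y)),
\end{equation}
and let $h_Z$ be the same operator with $\rho(y-Z)$ in place of $\rho(y)$. Let $\Psi_0$ be any sequence of real normalized host states with $\langle K\rangle\to0$, and put $J\chi=\Psi_0\,\chi(y-Z)$. Appendix~\ref{app:dressing} proves that $H-E_0\ge K/2-c$ with $c$ independent of $N$, and establishes the following two bounds.

\emph{Lower bound.} For every sequence $\Psi$ with $\|\Psi\|$ and $\langle\Psi,(H-E_0)\Psi\rangle$ bounded, there is a sequence $\Phi$ with $\|\Psi-\Phi\|\to0$ and
\begin{equation}\label{lower}
\langle\Psi,(H-E_0)\Psi\rangle\ge\langle\Phi,h_Z\Phi\rangle-o(1).
\end{equation}

\emph{Upper bound.} For every $\chi\in H^1(\mathbb R)$, there is a sequence $\Psi$ with $\|\Psi-J\chi\|\to0$ and
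\begin{equation}\label{upper}
\langle\Psi,(H-E_0)\Psi\rangle\le\langle\chi,h\chi\rangle+o(1).
\end{equation}

Together they give our central result,
\begin{equation}\label{main}
\lim_{N\to\infty}(E-E_0)=\varepsilon\equiv\inf\operatorname{spec}h .
\end{equation}
If $\varepsilon<0$, it is a simple isolated eigenvalue of $h$, with eigenfunction $\chi_0>0$. Equation~\eqref{lower} and the gap above $\varepsilon$ then determine the state. For any normalized $\Psi$ with $\langle H\rangle-E\to0$, there are host functions $\Xi$ such that
\begin{equation}\label{state}
\|\Psi-\Xi(x_1,\dots,x_N)\,\chi_0(y-Z)\|\to0 .
\end{equation}
The host profile remains $\rho$, because $\langle K\rangle$ is bounded. We call the impurity \emph{bound} if $\varepsilon<0$ and \emph{expelled} if $\varepsilon=0$.

The proof needs $E_0$ only to accuracy $o(N)$. That accuracy fixes the spin fluctuations on average over the droplet. In 1D a particle of bounded kinetic energy feels a potential only through its primitive, so it cannot take advantage of small regions where the fluctuations are atypical. Averaged information therefore suffices. The longest wavelengths need a separate, exact bound, which comes from reflection positivity between the two species.

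\section{Ground State Phases}\label{sec:phases}

With $x=y/\xi$, Equation~\eqref{h} becomes
\begin{equation}\label{reduced}
h=\frac{\varepsilon_0}M\big(-\partial_x^2+\alpha w^2-\beta w\big),\qquad \alpha=2Mr,\qquad \beta=3M\Lambda(M)\,q^2 .
\end{equation}
The unit $\varepsilon_0=1/(2\xi^2)=(g-g_{AB})^3/[18\pi^2(g+g_{AB})]$ is the binding energy per atom of the bulk liquid. The phase diagram thus depends only on $\alpha$, $\beta$ and $R$.

\subsection{Symmetric couplings}

Evaluated on the unperturbed host, the impurity equation of Ref.~\cite{Diplaris} corresponds to Equation~\eqref{reduced} with $\beta=0$. For $g_{AC}=g_{BC}$ we indeed have $\beta=0$, so Equations~\eqref{main} and \eqref{state} show that this description is asymptotically exact. A negative potential always binds in 1D. The impurity is therefore bound for every $r<0$ and expelled for every $r\ge0$, whatever the droplet size.

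\subsection{Mixed couplings and the surface phase}

For $g_{AC}\ne g_{BC}$ we have $\beta>0$, and the mean-field impurity coupling fails at leading order. If $\alpha\le0$, the impurity is always bound. For $\alpha>0$, define $p>0$ by
\begin{equation}
\alpha=p(p+1).
\end{equation}
The equation for $w'^2$ gives $(w^p)''/w^p=p^2\kappa^2-p(2p+1)w+\alpha w^2$. Since $w^p$ is positive, we obtain the ground state for every droplet size on one line of couplings:
\begin{equation}\label{line}
\beta=p(2p+1):\qquad \chi_0\propto w^p,\qquad \varepsilon=-p^2\kappa^2\varepsilon_0/M .
\end{equation}
A tagged host atom has $p=1$ and $\beta=3$, and so provides a check. Equation~\eqref{line} gives it the host profile and the host chemical potential. With mean-field coupling alone it would see only a repulsive barrier.

Now let $R\to\infty$. On $x>0$, the function $w(x)$ approaches $w_\infty(x-R)$ uniformly, where $w_\infty(x)=1/(1+e^x)$. Near the center the potential tends to the constant $\alpha-\beta$. Cutting wave functions smoothly over a length of order $R$ costs $O(R^{-2})$, and the Neumann condition at $x=0$ does not lower the bottom of a constant potential. Hence $M\varepsilon/\varepsilon_0$ tends to the bottom of the spectrum of
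\[
h_\infty=-\partial_x^2+\alpha w_\infty^2-\beta w_\infty .
\]
This is a Rosen--Morse operator~\cite{RM}. Its essential spectrum starts at $\min(0,\alpha-\beta)$. Using $w_\infty'=-w_\infty(1-w_\infty)$, it factorizes as
\begin{equation}\label{factor}
h_\infty=(\partial_x+\gamma-pw_\infty)^\dagger(\partial_x+\gamma-pw_\infty)-\gamma^2,\qquad \gamma=\frac{\beta-p}{2p}.
\end{equation}
The first-order factor annihilates
\begin{equation}\label{surface}
\chi_s=w_\infty^{\gamma}(1-w_\infty)^{p-\gamma},
\end{equation}
which is normalizable exactly when $0<\gamma<p$. In that range $\chi_s$ is the ground state.

The other two ranges follow from $0<w_\infty<1$. At $\beta=p$, Equation~\eqref{factor} gives $h_\infty\ge0$, and this persists for smaller $\beta$. At $\beta=p(2p+1)$ it gives $h_\infty\ge\alpha-\beta$, and this persists for larger $\beta$. Both bounds coincide with the edge of the essential spectrum. Therefore
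\begin{equation}\label{diagram}
\lim_{R\to\infty}\frac{M\varepsilon}{\varepsilon_0}=
\begin{cases}
\alpha-\beta, & \beta\ge p(2p+1)\qquad\text{(dissolved)},\\[2pt]
-(\beta-p)^2/(4p^2), & p<\beta<p(2p+1)\qquad\text{(surface)},\\[2pt]
0, & \beta\le p\qquad\text{(expelled)}.
\end{cases}
\end{equation}
The first line also applies for $\alpha\le0$, where the potential is nowhere below $\alpha-\beta$.

In the surface phase the eigenvalue is isolated, and $\chi_0$ approaches the even combination of the states~\eqref{surface} on the two edges. This is a 1D counterpart of Andreev's state of $^3$He on liquid $^4$He~\cite{Andreev}. Its decay lengths are $\xi/\gamma$ into the vacuum and $\xi/(p-\gamma)$ into the liquid. One of them diverges at each boundary. Since $-\gamma^2=\alpha-\beta-(p-\gamma)^2$, both transitions are of second order.

For equal masses the surface phase occupies
\begin{equation}\label{equal}
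\frac{12q^2-1+\sqrt{1+24q^2}}{16}<r<\frac32q^2(1+3q^2).
\end{equation}
At $q=1$ this reads $1<r<6$. Mean-field coupling would place the expulsion at $r=0$, and the sign of the bulk polaron energy $\alpha-\beta$ would place it at $r=3/2$.

\subsection{Expulsion at a critical droplet size}

Let $\alpha>0$ and let $R$ be finite. The coordinate $\zeta=\int_0^xw\,dx'$ ranges over $(-R,R)$, and $w=1-\cosh\zeta/\cosh R$. The quadratic form of $h$ takes negative values exactly when
\begin{equation}\label{betac}
\beta>\beta_c(R)\equiv\inf_\chi\frac{\int_{-R}^Rw\,(\chi_\zeta^2+\alpha\chi^2)\,d\zeta}{\int_{-R}^R\chi^2\,d\zeta}.
\end{equation}
No boundary condition is imposed, since a function that tends to a constant as $|x|\to\infty$ can be cut off at arbitrarily small cost.

The threshold increases strictly with $R$. To see this, restrict to half of the interval and set $\vartheta=R-\zeta\in(0,R)$, so that
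\[
w_R=\frac{(1-e^{-\vartheta})(1-e^{\vartheta-2R})}{1+e^{-2R}} .
\]
For $R'>R$, let $c=(1+e^{-2R})/(1+e^{-2R'})>1$. On $(0,R)$ we have $w_{R'}\ge c\,w_R$. On $(R,R')$ we have $\alpha w_{R'}\ge c\,\alpha\max w_R\ge c\,\beta_c(R)$, where the last step uses a constant trial function. Adding the two pieces gives $\beta_c(R')\ge c\,\beta_c(R)$.

The positive function $\chi=\cosh p\zeta$ has the local energy
\[
\frac{-(w\chi_\zeta)_\zeta+\alpha w\chi}{\chi}=p\left[1-\frac{\cosh[(1-p)\zeta]}{\cosh R\,\cosh p\zeta}\right],
\]
which is monotonic in $|\zeta|$. The lowest eigenvalue lies between the extreme values of the local energy~\cite{Barta}, and boundary terms vanish because $w(\pm R)=0$. Hence
\begin{equation}\label{bracket}
\beta_c(R)\ \text{ lies between }\ p\,(1-\sech R)\ \text{ and }\ p\tanh R\,\tanh pR .
\end{equation}

Thus $\beta_c$ rises from $0$ to $p$ as $R$ goes from $0$ to $\infty$. For $\beta\ge p$ the impurity is bound to droplets of every size. For $0<\beta<p$ there is a unique $R_c$ such that it is bound for $R<R_c$ and expelled for $R>R_c$. The corresponding atom number is
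\begin{equation}
N_c=\frac4{3\pi}\,(R_c-\tanh R_c)\Big(\frac{g-g_{AB}}{g+g_{AB}}\Big)^{3/2}.
\end{equation}
At $\alpha=3/4$ the two bounds in Equation~\eqref{bracket} coincide, and $\cosh R_c=1/(1-2\beta)$ exactly. Small droplets bind more easily because the attraction $\propto\sqrt\rho$ dominates the repulsion $\propto\rho$ at low density.

\section{Release Dynamics}\label{sec:dynamics}

Suppose that the host is in its ground state and the impurity is prepared in an orbital $\chi$, for example by a species-selective trap. At $t=0$ this trap is removed and the state $J\chi$ evolves under $H$. For every $\chi\in L^2(\mathbb R)$ and every fixed $t$,
\begin{equation}\label{dyn}
\big\|e^{-it(H-E_0)}J\chi-Je^{-ith}\chi\big\|\to0 .
\end{equation}

To prove this, take $\mu$ large and use the variational formula
\[
\langle J\chi,(H-E_0+\mu)^{-1}J\chi\rangle=\sup_\Psi\big[2\re\langle J\chi,\Psi\rangle-\langle\Psi,(H-E_0+\mu)\Psi\rangle\big].
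\]
The maximizer has bounded norm and energy. By Equation~\eqref{lower}, the supremum is at most $\langle\chi,(h+\mu)^{-1}\chi\rangle+o(1)$. Equation~\eqref{upper}, applied to $(h+\mu)^{-1}\chi$, gives the reverse inequality. The spectral measures have equal mass and a common lower bound, so they converge weakly. By polarization, $\langle J\chi',e^{-it(H-E_0)}J\chi\rangle\to\langle\chi',e^{-ith}\chi\rangle$ for all $\chi'$. Choosing $\chi'=e^{-ith}\chi$ gives Equation~\eqref{dyn}, since $J$ is an isometry.

The potential in $h$ decays exponentially, so $h$ has finitely many bound states $\chi_n$ and the rest of the wave packet disperses. Taking $t\to\infty$ after $N\to\infty$, the probability that the impurity stays with the droplet is $\sum_n|\langle\chi_n,\chi\rangle|^2$. For a nodeless initial orbital, this probability is positive exactly in the bound phases of Section~\ref{sec:phases}. Retention therefore requires neither strong nor net attraction. In the surface phase of a large droplet, part of the impurity remains attached to the edges.

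\section{Summary and Outlook}\label{sec:summary}

We have derived the energy, ground state and dynamics of an impurity in a weakly coupled 1D droplet from the microscopic Hamiltonian. Mean-field impurity coupling is asymptotically exact for symmetric couplings and misses a leading-order attraction for mixed ones. Large droplets support dissolved, surface and expelled phases, with boundaries $\beta=p(2p+1)$ and $\beta=p$. For $0<\beta<p$, binding is lost at a unique droplet size.

These results are asymptotic, and we give no convergence rate. ``Expelled'' means that the binding energy vanishes on the scale $\varepsilon_0$, which does not exclude weaker binding at finite $N$. The simulations of Ref.~\cite{Diplaris} use a trap and have $(g+g_{AB})/(g-g_{AB})=2/3$, so our formulas should not be read as predictions for those data. Impurity couplings strong enough to deform the host, and the release of the host itself, also lie outside our limit.

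It would be natural to test Equation~\eqref{equal} with many-body simulations closer to $g_{AB}=-g$. Another direction is to add a second impurity, since two impurities could share an edge or occupy opposite ones.

\appendix

\section{Energy of the host}\label{app:host}

The strategy of this appendix is adapted from work on the charged Bose gas~\cite{CLY,LS,Solovej}. It uses Neumann cells, a lattice form of the condensate kinetic energy and a squeezed trial state. Equation~\eqref{mode} below is an operator version of the uncertainty inequality of Ref.~\cite{PS}.

Throughout, $N$ is large, $\lesssim$ hides constants independent of $N$, and inequalities between operators are meant as quadratic forms. We write $\dG(O)=\sum_iO_i$. The parameter $L\ge1$ is a momentum cutoff, and $o(1)$ refers to $N\to\infty$ at fixed $L$. In this appendix the hidden constants do not depend on $L$ unless stated.

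\subsection{Cell decomposition}

Divide the line into cells $z$ of length $\ell=N^{-1/4}$ and center $x_z$, so that $\lambda\ell=N^{1/12}\to\infty$. In one cell, with $x$ measured from its left end, let
\[
e_0=\ell^{-1/2},\qquad e_j=\sqrt{2/\ell}\,\cos(\lambda k_jx),\qquad k_j=\frac{\pi j}{\lambda\ell}.
\]
Let $N_j$ be the occupation of $e_j$ summed over species, and let $\nu_z$ be that of $e_0$. Put $N_z=\sum_jN_j$ and $T_z=\frac12\sum_j\lambda^2k_j^2N_j$, so that $T=\sum_zT_z$. The histogram $\hr$ equals $\hr_z=N_z/(N\ell)$ on cell $z$. The inequality $|\psi(x)|^2\le\|\psi\|\|\psi'\|$ and the Neumann gap give
\begin{equation}\label{basic}
\hr_z\lesssim1+T/N,\qquad \int\hr^2\lesssim1+T/N,\qquad N_z-\nu_z\le\ell^2T_z .
\end{equation}
Moreover, $|\psi(x)|^2$ differs from its cell average by at most $2\ell^{1/2}\|\psi\|_\infty\|\psi'\|$. Applying this to each pair of atoms yields
\begin{equation}\label{rep}
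\frac dN\sum_{i<i'}\delta(x_i-x_{i'})\ge\frac{Nd}2\int\hr^2-o(1)(N+T).
\end{equation}
Let $\sigma_j=\sum_is_ie_j(x_i)$ and $\no{\sigma_j^2}=\sigma_j^2-\dG(e_j^2)\ge-2N_z/\ell$. The remaining interaction is $\frac G2\sum_{z,j}\no{\sigma_j^2}$. This series converges as a form, because the partial sums of $\sum_je_j(x)e_j(x')$ have uniformly bounded primitives that converge almost everywhere.

\subsection{Lower bound}

Let $\Pi$ project on the first $m$ modes of the cell, and regard $e_j$ as a multiplication operator. Define
\[
b_j=\dG(s\Pi e_j),\qquad Y_j=b_j^\dagger-b_j,\qquad B_j=\sigma_j-SY_j ,
\]
where $S>0$ may depend on $N_z$. Then $\sigma_j^2=B_j^\dagger B_j+S[\sigma_j,Y_j]-S^2Y_j^\dagger Y_j$. For any $\tau>0$, the Cauchy--Schwarz inequality gives
\[
Y_j^\dagger Y_j\le(1+\tau)[b_j,b_j^\dagger]+\frac{(1+\tau)^2}{\tau}b_j^\dagger b_j,\qquad b_j^\dagger b_j\le N_z\,\dG(e_j\Pi e_j).
\]
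Both commutators are one-body operators, and $[b_j,b_j^\dagger]\le\dG(\Pi e_j^2\Pi)$. Hence
\begin{equation}\label{mode}
\sigma_j^2\ge B_j^\dagger B_j+S\,\dG(e_j^2\Pi+\Pi e_j^2-2e_j\Pi e_j)-S^2(1+\tau)\,\dG(\Pi e_j^2\Pi)-\frac{S^2(1+\tau)^2}\tau N_z\,\dG(e_j\Pi e_j).
\end{equation}
Empty cells contribute nothing. In the others we treat three ranges of $k_j$.

\emph{Short wavelengths, $k_j>L$.} Take $S=1$, $m=\lceil k_j^{2/3}\rceil\le j/2$ and $\tau=\hr_zk_j^{-7/6}$. The range of $e_j\Pi$ lies in the modes with $|j'-j|<m$. Also, $e_j^2\Pi+\Pi e_j^2-\Pi e_j^2\Pi-e_j^2=-(1-\Pi)e_j^2(1-\Pi)$. For $\tau\le1$, Equation~\eqref{mode} therefore gives
\begin{equation}
\frac G2\no{\sigma_j^2}\ge-Q_j,\qquad Q_j=\frac G\ell\Big[3\sum_{j'\ge m}N_{j'}+\tau N_z+\frac{4N_z}\tau\sum_{|j'-j|<m}N_{j'}\Big].
\end{equation}
For $\tau>1$ this bound is trivial. Summed over $k_j>L$, the three terms are at most constants times $\ell^2L^{-1/3}T_z$, $L^{-1/6}N_z\hr_z$ and $L^{-1/6}T_z$. For the last term, note that $GN_z/(\ell\tau)=\lambda^2k_j^{7/6}$ and that each $j'$ occurs $O(k_{j'}^{2/3})$ times. By Equation~\eqref{basic},
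\begin{equation}\label{uv}
\sum_z\sum_{k_j>L}Q_j\lesssim L^{-1/6}(N+T).
\end{equation}
The trivial bound on all modes with $k_j\le L$ costs $O(LN)$. Fixing $L$ large and using $E_0\le0$, we obtain
\begin{equation}\label{apriori}
T\lesssim N+K .
\end{equation}

\emph{The band $1/L\le k_j\le L$.} Take $m=1$, $S=S(k_j,\hr_z)$ and $\tau=(1-S)/(1+S)$. From now on, $Y_j$ and $B_j$ refer to this choice. It satisfies
\[
\frac{(1-\tau)^2}{\tau}=\frac{k_j^2}{\hr_z},\qquad \hr_z\tau=\frac{k_j^2}2+\hr_z-\omega(k_j,\hr_z).
\]
For a Hermitian one-body operator $O$ on the cell with $\|O\|\lesssim1/\ell$, the last bound in Equation~\eqref{basic} gives $\dG(O)=N_z\langle e_0,Oe_0\rangle+O(N_z+T_z)$. Since $2S-S^2(1+\tau)=1-\tau$, Equation~\eqref{mode} becomes
\begin{equation}
\frac{\lambda^2k_j^2}2N_j+\frac G2\no{\sigma_j^2}\ge\frac G2B_j^\dagger B_j-\frac{\lambda^2}2\hr_z\tau-O\big(G(N_z+T_z)\big).
\end{equation}
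The errors sum to $O(L\ell)(N+T)$. The function $\tau$ decreases with $k$, and $\int_0^\infty\rho\tau\,dk=\frac43\rho^{3/2}$. The middle terms thus sum to at least $-\frac{2N}{3\pi}\int\hr^{3/2}$.

\emph{Long wavelengths, $k_j<1/L$.} The trivial bound on the interaction costs $O(N/L)$. We use the kinetic energy $T_<$ of these modes to recover the gradient term of $\cF$.

The cell averages of a one-body function obey $\bar\psi_{z+1}-\bar\psi_z=\int\psi'\Delta_z$, where $\Delta_z$ is the tent function of unit height on cells $z$ and $z+1$. Since $\sum_z\Delta_z=1$, we have $\sum_z|\int v\Delta_z|^2\le\ell\|v\|^2$ for any $v$. The part of $\Delta_z$ in the sine modes with $k_j\ge1/L$ has squared norm $O(L/\lambda)=o(\ell)$. Splitting $\psi'$ into low and high sine modes gives
\[
T_{\rm lat}\equiv\frac1{2\ell^2}\sum_{z,\,X=A,B}(a_{z+1,X}-a_{z,X})^\dagger(a_{z+1,X}-a_{z,X})\le T_<+o(1)T,
\]
where $a_{z,X}$ annihilates an atom of species $X$ in the mode $e_0$ of cell $z$.

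In the occupation basis, a symmetric matrix with nonnegative entries is bounded by the diagonal matrix of its row sums. Each bond in the sum, with both species included, is therefore at least $(\sqrt{\nu_{z+1}+2}-\sqrt{\nu_z+2})^2-4$. It is also nonnegative and commutes with $\nu_z+\nu_{z+1}$. We use the first bound only on the at most $2N^{3/8}$ bonds with $\nu_z+\nu_{z+1}\ge N^{5/8}$. Let $f$ be the linear interpolation of
\[
f(x_z)=(N\ell)^{-1/2}\Big(\sqrt{\nu_z+2}-\sqrt{N^{5/8}+2}\Big)_+ .
\]
Then $T_{\rm lat}\ge\frac N2\int f'^2-O(N^{7/8})$. Since $f(x_z)^2\le\hr_z$, we also have $\|f\|_2\le1$ and $\int f^4\le\int\hr^2$. Furthermore,
\[
\int\hr^{3/2}-\int f^3\lesssim\ell^{3/2}T/N+N^{-1/16}+\ell\,(1+\|f'\|^2).
\]
These three errors come from replacing $N_z$ by $\nu_z$ (using $\hr\le1/\ell$), from the subtraction in $f$, and from the interpolation.

Combining the three ranges with Equation~\eqref{rep}, and denoting the sum over cells and band modes by $\sum'$, we find
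\begin{equation}\label{hostlower}
H_0\ge N\cF[f]+\frac G2{\sum}'B_j^\dagger B_j-\big[O(L^{-1/6})+o(1)\big](N+T).
\end{equation}

\subsection{Upper bound}

In Fock space, place each species in the coherent state of amplitude $\sqrt{(1-\eta)N/2}\,\phi$. In the cells with $|x_z|\le L$, and for $k_j$ in the band, squeeze the mode $(a_A-a_B)/\sqrt2$ built on $\sqrt{2/\ell}\sin(\lambda k_jx)$. Choose its occupation to be $\tau^2/(1-\tau^2)$ and its anomalous average to be $-\tau/(1-\tau^2)$, with $\tau$ evaluated at $\rho(x_z)$. By Wick's theorem this mode contributes
\[
\lambda^2\,\frac{(k_j^2/2+\rho)\tau^2-\rho\tau}{1-\tau^2}=-\frac{\lambda^2}2\rho\tau ,
\]
up to an error $O(\eta+\ell)\lambda^2$ at fixed $L$. The squeezing changes the term proportional to $d$ by $O(\lambda)$. The energy divided by $N$ therefore tends to $\cF[\phi]$ as $N\to\infty$, $\eta\to0$ and $L\to\infty$, in this order.

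The central moments of order $2n$ of the atom numbers are $O(N^n)$, and $H_0\gtrsim-N'^3$ in a sector with $N'$ atoms. Sectors in which a species has more than $N/2$ atoms thus contribute at least $-o(1)$. Every other sector has energy at least $E_0$, since missing atoms can be added far away at no cost. Hence $E_0\le N\cF[\phi]+o(N)$.

\subsection{Low-energy states}

The infimum $e(m)$ of $\cF$ at $\|f\|_2^2=m$ is negative, as a wide trial function shows. Stretching $f(x)\to f(x/c)$ gives $e(cm)<c\,e(m)$ for $c>1$. This is the strict subadditivity under which concentration-compactness~\cite{CL,Lions} makes every minimizing sequence precompact in $H^1$ up to translations. The Euler--Lagrange equation has only the decaying positive solutions~\eqref{profile}, whose norm increases with $R$. So nonnegative near-minimizers with $\|f\|_2\le1$ are close in $H^1$ to a translate of $\phi$.

When $f$ is such a near-minimizer, $\hr$ is close in $L^1$ to the same translate of $\rho$, because $f(x_z)^2\le\hr_z$ and $\int\hr=1$. The middle quantiles then converge, so $Z$ is close to the center of that translate.

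Let $P$ be the spectral projection on $K\le\lambda^2$. Note that $G/N=\lambda^{-4}$. Equations~\eqref{apriori} and \eqref{hostlower}, with $L$ arbitrarily large, and the upper bound give $E_0/N\to\cF[\phi]$. They also give, for any fixed band and uniformly over normalized states in the range of $P$,
\begin{equation}\label{vac}
\lambda^{-4}{\sum}'\langle B_j^\dagger B_j\rangle\to0,\qquad \big\langle\|\hr-\rho(\cdot-Z)\|_1\big\rangle\to0 .
\end{equation}
For arbitrary states we have
\begin{equation}\label{sig}
\sigma_j^2\le B_j^\dagger B_j+4N\hr_z,\qquad
\lambda^{-4}{\sum}'\sigma_j^2\lesssim1+\frac KN,\qquad
\lambda^{-4}\sum_z\sum_{k_j>L}\frac{\sigma_j^2}{k_j^2}\lesssim\frac1L\Big(1+\frac KN\Big).
\end{equation}
The first bound follows from $[\sigma_j,Y_j]\le4N_z/\ell$. The second, whose constant depends on $L$, then follows from Equation~\eqref{hostlower}. For the third, the operators $\frac G2\no{\sigma_j^2}+Q_j$ are nonnegative, and their sum over cells and $k_j>L$ is $\lesssim L(N+K)$. We weight them by $k_j^{-2}\le L^{-2}$ and add the terms $\dG(e_j^2)/k_j^2\le2N_z/(\ell k_j^2)$.

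\section{Spin fluctuations of the host}\label{app:spin}

\subsection{Smeared fields}

By a \emph{symbol} we mean a smooth function $u(k,\rho)$ supported in a band $1/L\le|k|\le L$. It must be either real and even in $k$, or imaginary and odd. With $\check u(x,\rho)=\int u\,e^{ikx}dk/2\pi$, define
\begin{equation}
A_y[u]=G\sum_is_i\,\check u\big(\lambda(x_i-y),\rho(y-Z)\big).
\end{equation}
Constants may now depend on the symbols.

We use two grids of cells, shifted by $\ell/2$, so that every $y$ lies in the middle half of some cell $z$. Since $\check u$ decays rapidly and $\lambda\ell=N^{1/12}$, we may cut it off smoothly inside that cell. The errors are smaller than any power of $N$, also after integration over $y$, and we omit them. Then
\begin{equation}\label{expand}
A_y[u]=\lambda^{-2}\sum_ju\big(k_j,\rho(y-Z)\big)\,e_j(y)\,\sigma_j .
\end{equation}
For odd $u$, the factor $e_j(y)$ is replaced by $i$ times the corresponding sine function, which changes nothing below.

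Let $Z'$ be the value of $Z$ after every atom is moved to the center of its cell, and let $\rho_z=\rho(x_z-Z')$. This depends only on the cell occupations, and $\rho(y-Z)=\rho_z+O(\ell)$. The sum in Equation~\eqref{expand} has $O(\lambda\ell)$ terms. Replacing $\rho(y-Z)$ by $\rho_z$ therefore leaves a remainder whose square, integrated over $y$, is $\lesssim\lambda\ell^3\lambda^{-4}\sum'\sigma_j^2$. Here $\lambda\ell^3\to0$. Parseval's identity, the Cauchy--Schwarz inequality and Equation~\eqref{sig} give
\begin{equation}\label{Abounds}
\int A_y^2\,dy\lesssim1+K/N,\qquad A_y^2\lesssim\lambda(1+K/N),\qquad |A_y|\lesssim\lambda^2 .
\end{equation}

Fix a smooth even function $\theta$ that decreases with $|k|$, equals $1$ for $|k|\le1$ and vanishes for $|k|\ge2$. We also need $u_L=[1-\theta(k/L)]/(ik)$. Its transform is bounded and rapidly decaying, so Equation~\eqref{expand} still holds. With constants independent of $L$,
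\begin{equation}\label{AUV}
\int A_y[u_L]^2dy\lesssim\frac{1+K/N}L,\qquad A_y[u_L]^2\lesssim\frac{N+K}L .
\end{equation}
The first bound follows from Equation~\eqref{sig}. The second follows from $A_y^2\le G^2N\sum_i\check u_L(\lambda(x_i-y))^2\le\|\check u_L\|_2^2\,(N+T)$.

\subsection{Frequency of the spin waves}

Define $\|\Theta\|_+^2=\langle\Theta,(1+K/N)\Theta\rangle$, and let $\|\cdot\|_-$ be the dual norm. By Equation~\eqref{apriori}, $\|\nabla\Theta\|\lesssim\sqrt N\|\Theta\|_+$. We show that, uniformly over normalized host states $\Phi=P\Phi$,
\begin{equation}\label{freq}
\int dy\,\big\|\big(\lambda^{-2}[K,A_y[u]]-A_y[\omega u]\big)\Phi\big\|_-^2\to0 .
\end{equation}
The starting point is
\begin{equation}\label{comm}
\langle\Theta,[K,A_y]\Phi\rangle=\frac12\sum_i\Big(\langle\partial_i\Theta,(\partial_iA_y)\Phi\rangle-\langle\Theta,(\partial_iA_y)\partial_i\Phi\rangle\Big).
\end{equation}
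We make three replacements in it. Each changes $[K,A_y]\Phi$ by a vector with $\int dy\,\|\cdot\|_-^2=o(\lambda^4)$.

(i) We drop the term $-(\partial_iZ)\rho'(y-Z)A_y[\partial_\rho u]$ from $\partial_iA_y$. By $|\nabla Z|^2\le2/N$ and Equation~\eqref{Abounds}, the integrated squared error is $O(\lambda)$.

(ii) We replace $\rho(y-Z)$ by $\rho_z$. Then $\partial_iA_y$ becomes $s_iF'(x_i)$, where $F(x)=G\check u(\lambda(x-y),\rho_z)$. The change is $O(\ell)/(1+\lambda|x_i-y|)$, so the integrated squared error is $O(\ell^2N^2/\lambda)=O(N^{7/6})$.

(iii) Let $\Pi_i$ average the coordinate $x_i$ over its cell. In each term of Equation~\eqref{comm}, we apply $\Pi_i$ to the vector that is not differentiated. We have $\sum_i\|(1-\Pi_i)\Theta\|^2\le\ell^2\|\nabla\Theta\|^2$, the same bound for $\Phi$, and $\int F'^2dy\lesssim1/\lambda$. The error is again $O(\ell^2N^2/\lambda)$.

We now integrate by parts within the cell, where $\rho_z$ is constant. What remains of the commutator is
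\[
\frac12\dG\big(s(\Pi F''-F''\Pi)\big)=\sum_j\frac{k_j^2}2u(k_j,\rho_z)e_j(y)Y_j=\sum_j\omega(k_j,\hr_z)\,u(k_j,\rho_z)\,e_j(y)\,(\sigma_j-B_j).
\]
This is to be compared with Equation~\eqref{expand} for $\lambda^2A_y[\omega u]$, evaluated at $\rho_z$. By Equation~\eqref{basic}, $\|(1+\hr_z)^{1/2}\Xi\|_-\lesssim\|\Xi\|$ for any vector $\Xi$. On the band,
\[
\omega(k,\hr_z)\lesssim(1+\hr_z)^{1/2},\qquad |\omega(k,\hr_z)-\omega(k,\rho_z)|\lesssim(1+\hr_z)^{1/2}\min(1,|\hr_z-\rho_z|).
\]
By Parseval's identity and the first bound in Equation~\eqref{sig}, the integral in Equation~\eqref{freq} is at most a constant times
\[
\lambda^{-4}{\sum}'\|B_j\Phi\|^2+\Big\langle\ell\sum_z\hr_z\min(1,|\hr_z-\rho_z|)\Big\rangle+o(1).
\]
Since $\rho_z$ is bounded, the second term is $\lesssim\langle\ell\sum_z|\hr_z-\rho_z|\rangle$. Both terms tend to zero by Equation~\eqref{vac}.

\subsection{An exact bound on the static response}

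For every real $v\in L^2(\mathbb R)$,
\begin{equation}\label{GD}
K+\sum_is_iv(x_i)\ge-\frac{\|v\|_2^2}{2|g_{AB}|} .
\end{equation}
This is a bosonic form of the Kubo--Kishi bound~\cite{KK}, and the proof uses the reflection argument of Refs.~\cite{KLS,Lieb}.

Write $H_0=H_1\otimes1+1\otimes H_1-|g_{AB}|\int n(x)\otimes n(x)\,dx$, where $H_1$ and $n$ are the Hamiltonian and density of one species. It suffices to consider real states, with Schmidt decomposition $\Psi=\sum_lc_l\varphi_l\otimes\psi_l$. Put $\Psi_A=\sum_lc_l\varphi_l\otimes\varphi_l$ and $\Psi_B=\sum_lc_l\psi_l\otimes\psi_l$. For real multiplication operators $O$ and $O'$,
\[
\langle O\otimes O'\rangle_\Psi=\sum_{l,l'}c_lc_{l'}O_{ll'}O'_{ll'}\le\tfrac12\langle O\otimes O\rangle_{\Psi_A}+\tfrac12\langle O'\otimes O'\rangle_{\Psi_B}.
\]
Apply this with $O=n(x)+v(x)/(2|g_{AB}|)$ and $O'=n(x)-v(x)/(2|g_{AB}|)$, and integrate over $x$. We first smear $n$ and then remove the smearing. Both one-species density matrices of $\Psi_A$ equal that of species $A$ in $\Psi$, and likewise for $B$. Hence
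\[
\Big\langle H_0+\sum_is_iv(x_i)\Big\rangle_\Psi+\frac{\|v\|_2^2}{2|g_{AB}|}\ge\tfrac12\langle H_0\rangle_{\Psi_A}+\tfrac12\langle H_0\rangle_{\Psi_B}\ge E_0 .
\]

\section{Dressing of the impurity}\label{app:dressing}

We regard a state of the full system as a host-valued function $\Psi(y)$, and all norms now include the integral over $y$. Let $\cK=K-\partial_y^2/2M$ and $W=qG\sum_is_i\delta(x_i-y)$.

\subsection{From spatial averages to the impurity position}

For Hermitian host operators $D_y$ with primitive $I_y$, integration by parts gives
\begin{equation}\label{parts}
\int\langle\Psi(y),D_y\Psi(y)\rangle\,dy=-2\re\langle\partial_y\Psi,I\Psi\rangle .
\end{equation}
We use this identity in two ways.

(a) Suppose that $D_y\ge0$ and $\int D_y\,dy\le\epsilon$ on a subspace containing every $\Psi(y)$. Then the left side is at most $2\epsilon\|\Psi\|\|\partial_y\Psi\|$. In particular, Equation~\eqref{freq} remains true for $y$-dependent states $\Phi=P\Phi$ with bounded $\|\Phi\|$ and $\|\partial_y\Phi\|$. For a general $\Psi$, apply (a) to the spectral part $K\le N$ and the pointwise bounds in Equations~\eqref{Abounds} and \eqref{AUV} to the rest. This gives
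\begin{equation}\label{APsi}
\|A[u]\Psi\|^2\lesssim\|\Psi\|\|\partial_y\Psi\|+\frac\lambda N\langle K\rangle,\qquad
\|A[u_L]\Psi\|^2\lesssim\frac1L\big(\|\Psi\|\|\partial_y\Psi\|+\langle K\rangle\big).
\end{equation}

(b) In states with bounded $\|\Psi\|$ and $\langle\cK\rangle$, the replacements
\begin{equation}\label{LLN}
\frac1N\sum_i\delta(x_i-y)\to\rho,\qquad \frac\lambda N\sum_iv\big(\lambda(x_i-y),\rho\big)\to\rho\int v(x,\rho)\,dx
\end{equation}
change expectation values by $o(1)$. Here $\rho=\rho(y-Z)$, and $v$ is smooth and rapidly decaying in $x$. Indeed, the primitive in $y$ of either sum is the empirical average of a function of bounded variation. It differs from the primitive of the right side by $O(\|\hr-\rho(\cdot-Z)\|_1+\ell)$, uniformly in $y$. The claim follows from Equations~\eqref{parts} and \eqref{vac}, since $\|(1-P)\Psi\|\to0$.

\subsection{Restriction to a band}

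Let $\theta_L(k)=\theta(k/L)-\theta(Lk)$ and $W_L=q\lambda A[\theta_L]$. Then
\[
W-W_L=q\lambda A[\theta(Lk)]-q\,\partial_yA[u_L].
\]
The first term has the form $\sum_is_iv(x_i)$ with $\|v\|_2^2\lesssim G/L$. We bound it by Equation~\eqref{GD} applied to $\pm\sqrt L\,v$, using $|g_{AB}|/G\to1$. We bound the second term by Equations~\eqref{parts} and \eqref{APsi}, in the manner of Lieb and Yamazaki~\cite{LY}. With a constant independent of $L$,
\begin{equation}\label{cut}
\pm(W-W_L)\lesssim L^{-1/2}(\cK+1).
\end{equation}
Likewise $W_L=-q\,\partial_yA[\theta_L/(ik)]$, so $\pm W_L\le\cK/8+c_L$ for large $N$. The term proportional to $r$ is bounded by $|r|d\,\|\Psi\|\|\partial_y\Psi\|$. Fixing $L$ large gives
\begin{equation}\label{coercive}
H-E_0\ge\cK/2-c .
\end{equation}

\subsection{The dressing cloud}

Fix $L$ and $0<\eta<1$. Let $\Phi$ lie in the spectral subspace $\cK\le\eta^2\lambda^2$, with $\|\Phi\|$ and $\langle\Phi,\cK\Phi\rangle$ bounded. Then $\Phi=P\Phi$ and
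\[
\|\cK\Phi\|\lesssim\eta\lambda,\qquad \|\partial_y\Phi\|_+\lesssim1,\qquad \|\cK\partial_y\Phi\|\lesssim\eta^2\lambda^2 .
\]
We need three facts, in which $\Omega=\omega+k^2/2M$ and $u_1$, $u_2$ are even symbols:
\begin{align}
\|A[u]\Phi\|_+&\lesssim1,\label{f1}\\
\|\lambda^{-2}\cK A[u]\Phi-A[\Omega u]\Phi\|_-&\to0,\label{f2}\\
\re\langle A[u_1]\Phi,A[u_2]\Phi\rangle&=\Big\langle\Phi,\rho\int\frac{dk}{2\pi}\,Su_1u_2\;\Phi\Big\rangle+o(1).\label{f3}
\end{align}

For Equation~\eqref{f1}, the norm $\|A\Phi\|$ is bounded by Equation~\eqref{APsi}. In addition,
\[
\langle A\Phi,KA\Phi\rangle=\tfrac12\langle\Phi,|\nabla A|^2\Phi\rangle+\re\langle A^2\Phi,K\Phi\rangle\lesssim N ,
\]
since $|\nabla A|^2\lesssim N$, $|A|\lesssim\lambda^2$ and $\|K\Phi\|\lesssim\lambda$.

For Equation~\eqref{f2}, expand
\[
\cK A\Phi=[K,A]\Phi-\frac{(\partial_y^2A)\Phi}{2M}-\frac{(\partial_yA)\,\partial_y\Phi}M+A\cK\Phi ,
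\]
and use $\partial_yA[u]=-\lambda A[iku]+\rho'A[\partial_\rho u]$. By Equation~\eqref{freq} and (a), the first two terms equal $\lambda^2A[\Omega u]\Phi+o(\lambda^2)$. The last two are $O(\lambda^{3/2})$ by the pointwise bound in Equation~\eqref{Abounds}.

For Equation~\eqref{f3}, Equations~\eqref{freq} and \eqref{f1} allow us to replace $A[u_2]$ by $\lambda^{-2}[K,A[u_2/\omega]]$. Equation~\eqref{comm} then gives the $f$-sum rule
\[
\re\langle A[u_1]\Phi,[K,A[u_2/\omega]]\Phi\rangle=\tfrac12\langle\Phi,\nabla A[u_1]\cdot\nabla A[u_2/\omega]\,\Phi\rangle .
\]
Terms containing $\nabla Z$ are $O(1)$. By Equation~\eqref{LLN} and Parseval's identity, the rest divided by $\lambda^2$ may be replaced by $\rho\int u_1u_2\,k^2/(2\omega)\,dk/2\pi$. This proves Equation~\eqref{f3}.

Now define the cloud $\Theta_*=-(q/\lambda)A[\theta_L/\Omega]\Phi$. Let $V_L$ be the integral in Equation~\eqref{V} with an extra factor $\theta_L^2$. Equations~\eqref{f1}--\eqref{f3} give
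\[
\|\Theta_*\|_+\lesssim1/\lambda,\qquad \|\cK\Theta_*+W_L\Phi\|_-=o(\lambda),\qquad \langle\Theta_*,\cK\Theta_*\rangle=\langle\Phi,V_L\Phi\rangle+o(1).
\]
By Equations~\eqref{parts} and \eqref{f2}, the first-order term is small:
\[
\langle\Phi,W_L\Phi\rangle=2q\lambda^{-2}\re\big\langle\cK\partial_y\Phi,A[\theta_L/(ik\Omega)]\Phi\big\rangle+o(1)=O(\eta^2)+o(1).
\]
For any $\Theta$ with $\|\Theta\|_+=O(1/\lambda)$, Equation~\eqref{Abounds} gives $|\langle\Theta,W_L\Theta\rangle|\lesssim\lambda^{3/2}\|\Theta\|_+^2\to0$. Completing the square for $\Psi=\Phi+\Theta$, we arrive at
\begin{equation}\label{square}
\langle\Psi,(\cK+W_L)\Psi\rangle=\langle\Phi,(\cK-V_L)\Phi\rangle+2\re\langle\cK\Phi,\Theta\rangle+\langle\Theta-\Theta_*,\cK(\Theta-\Theta_*)\rangle+O(\eta^2)+o(1).
\end{equation}

\subsection{The two energy bounds}

Let $\Psi$ have bounded norm and energy. By Equation~\eqref{coercive}, $\langle\cK\rangle$ is bounded. Take $\Phi$ to be the projection of $\Psi$ on $\cK\le\eta^2\lambda^2$, and let $\Theta=\Psi-\Phi$. Then $\|\Theta\|_+\lesssim1/(\eta\lambda)$. In Equation~\eqref{square}, the second term vanishes and the third is nonnegative. Using $K\ge0$ and Equations~\eqref{LLN} and \eqref{cut}, we obtain Equation~\eqref{lower} with $V_L$ in place of $V$, up to errors $O(\eta^2)+O(L^{-1/2})$.

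For the upper bound, $\Psi_0$ is real and $|\nabla Z|^2\le2/N$, so $\langle J\chi,\cK J\chi\rangle=\|\chi'\|^2/2M+o(1)$. Take $\Phi$ to be the projection of $J\chi$ on $\cK\le\eta^2\lambda^2$, and let $\Theta=\Theta_*$. Then $\|\Psi-J\chi\|\to0$. In Equation~\eqref{square}, the third term vanishes and the second is $O(\eta)$. Since $V_L\le V$, the value of $\langle\Psi,\cK\Psi\rangle$ is bounded independently of $L$, up to $O(\eta)+o(1)$. Equations~\eqref{LLN} and \eqref{cut} give Equation~\eqref{upper} with $V_L$ in place of $V$, up to errors $O(\eta)+O(L^{-1/2})$.

Finally, $V_L$ increases to $V$, and the convergence is uniform on $0\le\rho\le\rho(0)$ by Dini's theorem. We let $N\to\infty$, then $\eta\to0$, then $L\to\infty$. A diagonal choice of $\eta$ and $L$ gives the sequences claimed in Equations~\eqref{lower} and \eqref{upper}.

\end{document}
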